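\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obse}[thm]{Observation}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Lstp}{\operatorname{Lstp}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\SU}{\operatorname{SU}}

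\begin{document}

\title[Pseudolinearity and beautiful pairs]{Pseudolinearity and beautiful pairs of quasiminimal pregeometry structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a quasiminimal class whose families of plane curves have bounded dimension is locally modular. We describe independence in its beautiful pairs with no assumption on the geometry and compute the ranks of types. The rank of the pair is $1$, $2$ or $\omega$, which answers a question of Berenstein and Vassiliev. The first result is a case of a theorem about pregeometries in which types have independent extensions, proved by counting dimensions and without constructing a group. The same theorem applies to geometric theories and settles the pseudolinearity conjecture for regular types in simple theories.
\end{abstract}

\maketitle

\section{Introduction}

Quasiminimal classes \cite{BHHKK} keep two features of strongly minimal theories, a pregeometry and a unique generic type, while giving up compactness. Geometric theories and regular types in simple theories keep compactness and the pregeometry, and give up uniqueness. In each of these settings one would like to know how much of the division into trivial, linear and non-linear geometries survives.

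For a strongly minimal set there is a gap between the last two cases. Call the set \emph{pseudolinear} if there is a finite bound on the dimension of its families of plane curves. By work of Buechler and Hrushovski, a pseudolinear strongly minimal set is locally modular (see \cite{Bu} and \cite[Chapter 5]{Pi}). The proof obtains a group action from the group configuration, and then a field from the classification of groups acting on strongly minimal sets. Buechler also showed that the theory of pairs has rank $1$, $2$ or $\omega$, according to the geometry.

This proof has been hard to export. The group configuration is available in quasiminimal classes \cite{HK}, but the classification of group actions in \cite{HLS} leaves open the possibility of a \emph{non-classical group} in place of the field. In simple theories, Toma\v{s}i\'c and Wagner \cite{TW} (see also \cite{BTW}) proved that finitely based pseudolinear regular types are locally modular when the theory is $\omega$-categorical. The general statement is known as the \emph{pseudolinearity conjecture}. The $\omega$-categorical case is used in \cite{BFM}, and the conjecture appears as a hypothesis in the recent paper \cite{Mu}. Vassiliev \cite{Va} showed that generic pairs of $\SU$-rank one structures have rank $1$, $2$ or $\omega$, by an argument which leaves the conjecture open.

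Berenstein and Vassiliev \cite{BV} introduced beautiful pairs $(M,P)$ of quasiminimal pregeometry structures. Their main theorem \cite[Theorem 6.17]{BV} characterizes local modularity, for instance by weak one-basedness and by modularity of the localization at $P(M)$. They prove that the splitting rank $U_{Lsp}$ of the pair is $1$ for trivial geometries and $2$ for the other locally modular ones. They ask whether it is $\omega$ in all remaining cases \cite[Question 6.22]{BV}, and how to describe independence in those cases.

In this paper we establish the gap in all of the above settings at once. We work with a pregeometry in which types of finite tuples have independent extensions (Definition \ref{def:ext}). To each plane curve we attach a \emph{height}, which takes the place of the rank of its canonical base, and we write $\kappa(X)$ for the supremum of the heights (Definition \ref{def:height}).\\

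\noindent\textbf{Theorem \ref{thm:gap}} If $X$ is a pregeometry with extension, then $\kappa(X)$ is $0$, $1$ or $\omega$.\\

\noindent\textbf{Theorem \ref{thm:simple}} Every pseudolinear regular type in a simple theory is linear.\\

For beautiful pairs we define two integers $s(\vec a/N)$ and $c(\vec a/N)$, show that they control splitting, and obtain a formula for the rank.\\

\noindent\textbf{Theorem \ref{thm:rank}} Let $(M,P)$ be a beautiful pair associated to a quasiminimal class. Put $\lambda=1$ if $\cl$ is trivial, $\lambda=2$ if it is locally modular and non-trivial, and $\lambda=\omega$ otherwise. Then $U_{Lsp}((M,P))=\lambda$, and over every small submodel $N$,
$$U_{Lsp}(\tp_P(\vec a/N))=\lambda\cdot s(\vec a/N)+c(\vec a/N).$$

Together these results strengthen the main theorem of \cite{BV}: local modularity already follows from the existence of \emph{some} finite bound.\\

\noindent\textbf{Theorem \ref{thm:linearity}} For a beautiful pair $(M,P)$ associated to a quasiminimal class $\mathcal C$, the following are equivalent:
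\begin{enumerate}
\item[(i)] $\mathcal C$ is locally modular.
\item[(ii)] $(M,\cl)$ is pseudolinear.
\item[(iii)] $(M,\cl)$ is $k$-pseudoprojective for some $k$.
\item[(iv)] The localization of $(M,\cl)$ at $P(M)$ is $k$-pseudoprojective for some $k$.
\item[(v)] $U_{Lsp}((M,P))\leq 2$.
\item[(vi)] $U_{Lsp}((M,P))$ is finite.
\end{enumerate}

The proof of Theorem \ref{thm:gap} uses a curve of maximal height twice. First, maximality produces three copies of a finite configuration which are related coordinate by coordinate, as if by a binary operation. Then we take the configuration to be the curve itself, and find that its height is at most one. The second half is modelled on the algebraic principle that operations commuting with a Mal'cev operation are affine (see \cite{Gu}). Deriving inequalities from independent copies is also a standard method in information theory \cite{ZY}.

The paper is organized as follows. Section \ref{sec:prelim} sets up pregeometries with extension. In section \ref{sec:pseudo} we prove Theorem \ref{thm:gap} and relate it to local modularity, and in section \ref{sec:simple} we apply it to first order theories. Section \ref{sec:indep} treats independence in beautiful pairs. Section \ref{sec:ranks} contains the rank computation and the proof of Theorem \ref{thm:linearity}.

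\section{Preliminaries: pregeometries with extension}\label{sec:prelim}

\begin{nota}
Let $(X,\cl)$ be a pregeometry. We identify finite sets with tuples enumerating them and write $AB$ for $A\cup B$. For finite $A$, we write $A\ind_CB$ if $\dim(A/BC)=\dim(A/C)$, omitting $C$ when it is empty. For infinite $A$ we require this of all finite subsets. Sets $A_1,\dots,A_n$ are \emph{independent over $C$} if $A_i\ind_CA_1\dots A_{i-1}$ for all $i$. Elements $a_1,\dots,a_n$ are independent over $C$ if $\dim(a_1\dots a_n/C)=n$. For finite $A,B$ put
$$I(A;B)=\dim(A)-\dim(A/B)=\dim(A)+\dim(B)-\dim(AB).$$
\end{nota}

The number $I(A;B)$ is symmetric, is monotone in $\cl(A)$ and in $\cl(B)$, and satisfies
\begin{equation}\label{eq:chain}
I(AA';B)=I(A;B)+\dim(A'/A)-\dim(A'/AB).
\end{equation}
So adding $n$ elements to $A$ raises it by at most $n$, and adding elements which are independent over $AB$ does not change it.

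\begin{defn}\label{def:ext}
Let $\equiv$ be an equivalence relation on finite tuples from $X$, relating only tuples of equal length. If $\vec a'B\equiv\vec aB$, we write $\vec a'\equiv_B\vec a$ and call $\vec a'$ a \emph{copy of $\vec a$ over $B$}. Consider the following conditions on finite tuples.
\begin{enumerate}
\item[(E1)] If $\vec a\equiv\vec a'$, then corresponding subtuples (in any order, with repetitions allowed) are equivalent and have the same dimension.
\item[(E2)] If $\vec a\equiv\vec a'$, then for every $\vec b$ there is $\vec b'$ with $\vec a\vec b\equiv\vec a'\vec b'$.
\item[(E3)] For all $\vec a,B,C$ there is $\vec a'\equiv_B\vec a$ with $\vec a'\ind_BC$.
\item[(E4)] $X$ has infinite dimension, and $a\equiv_Ba'$ whenever $a,a'\notin\cl(B)$.
\end{enumerate}
We call $X$ a \emph{pregeometry with extension} if (E1)--(E3) hold, and \emph{homogeneous} if (E1), (E2) and (E4) hold.
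\end{defn}

\begin{obse}\label{obs:move}
Let $X$ be homogeneous, let $B$ be finite and let $\vec a_0\subseteq\vec a$ be a basis of $\vec a$ over $B$. If $\vec a_0'$ has the same length as $\vec a_0$ and is independent over $B$, then $\vec a$ has a copy over $B$ in which $\vec a_0$ is replaced by $\vec a_0'$. In particular (E3) holds.
\end{obse}

\begin{proof}
By (E2) and (E4), one coordinate at a time, $\vec a_0\equiv_B\vec a_0'$. Now apply (E2). For (E3), take $\vec a_0'$ independent over $BC$.
\end{proof}

\begin{example}\label{ex:main}
(1) A \emph{quasiminimal pregeometry structure} \cite{BHHKK} is a structure $M$ in a countable language with a pregeometry of infinite dimension such that: closure is determined by quantifier free types; finite sets have countable closure; the generic type over a countable closed set is unique; and $M$ is $\aleph_0$-homogeneous over countable closed sets and over $\emptyset$. We write $\tp$ for quantifier free type and let $\equiv$ be equality of types. Then $M$ is homogeneous in our sense; (E2) is \cite[Lemma 2.2]{BHHKK}. The infinite dimensional members of a quasiminimal class are such structures.

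(2) The $\omega$-homogeneous pregeometries of \cite{HLS} are homogeneous, with $\equiv$ given by the orbits of the automorphism group.

(3) The monster model of a geometric theory, with $\acl$ and equality of types, is a pregeometry with extension. So is the set of realizations of a regular type in a simple theory (see section \ref{sec:simple}). In these examples (E4) may fail.
\end{example}

Recall that $X$ is \emph{locally modular} if its localization at every $e\notin\cl(\emptyset)$ is modular. We use the usual criterion.

\begin{fact}[{\cite[Lemma 4.2.1]{BuBook}}]\label{fact:proj}
The localization of $X$ at $e$ is modular if and only if, whenever $B$ is finite, $e\in B$ and $y\in\cl(Bx)$, there is $d\in\cl(B)$ with $y\in\cl(edx)$.
\end{fact}

\section{Pseudolinearity in pregeometries with extension}\label{sec:pseudo}

Throughout this section $X$ is a pregeometry with extension. Sets of parameters are finite, except for the set $W$ in Corollary \ref{cor:pseudoproj}.

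\subsection{The height of a curve}

\begin{defn}\label{def:height}
A \emph{curve} is a triple $(x,y/B)$ with $x\notin\cl(B)$ and $y\in\cl(Bx)$. It is \emph{proper} if $y\notin\cl(B)$. A \emph{support} of the curve is a set $E$ such that $x\notin\cl(BE)$ and $y\in\cl(Ex)$. The \emph{height} of the curve is
$$h(x,y/B)=\min\{I(E;B):E\text{ is a support of }(x,y/B)\}.$$
Let $\kappa(X)\leq\omega$ be the supremum of the heights of proper curves. We say $X$ is \emph{pseudolinear} if $\kappa(X)<\omega$, and \emph{linear} if $\kappa(X)\leq1$.
\end{defn}

The set $B$ is a support, so heights are finite. They depend on $B$ only through $\cl(B)$, and they are invariant under $\equiv$ by (E1) and (E2). A curve which is not proper has the support $\{y\}$, and so has height at most one.

\begin{lem}\label{lem:height}
Let $(x,y/B)$ be a curve of height $h$.
\begin{enumerate}
\item $h\leq k$ if and only if there are $C\ind Bx$ and $D\subseteq\cl(BC)$ with $|D|\leq k$ and $y\in\cl(CDx)$.
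\item If $B\subseteq B'$ and $x\notin\cl(B')$, then $h(x,y/B')=h$.
\item Let $C\ind B$, and let $(x_i,y_i)_{1\leq i\leq n}$ be copies of $(x,y)$ over $B$ with $x_1,\dots,x_n$ independent over $BC$. If $n\leq h$, then $y_1,\dots,y_n$ are independent over $Cx_1\dots x_n$.
\item Let $E$ be a support, and let $(x_i,y_i)_{1\leq i\leq n}$ be copies of $(x,y)$ over $BE$ with $x_1,\dots,x_n$ independent over $BE$. Then $\dim(x_1y_1\dots x_ny_n)\leq n+I(E;B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given a support $E$, let $C$ be a basis of $E$ over $B$ and let $D$ be a basis of $E$ over $C$. Then $C$ is independent over $Bx$ and $|D|=I(E;B)$. Conversely, for $C,D$ as stated, $CD$ is a support and $I(CD;B)\leq|D|$ by \eqref{eq:chain}.

(2) A support $E$ over $B'$ is a support over $B$, and $I(E;B)\leq I(E;B')$. Conversely, let $E$ be a support over $B$. By (E3) we may assume $E\ind_{Bxy}B'$. Since $E\ind_Bxy$, we get $E\ind_BB'x$. Hence $x\notin\cl(B'E)$ and $I(E;B')=I(E;B)$.

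(3) Otherwise, for some $j$, the set $E=C\cup\{x_i,y_i:i\neq j\}$ is a support of $(x_j,y_j/B)$. As $C\cup\{x_i:i\neq j\}$ is independent from $B$, we have $I(E;B)\leq n-1<h$, a contradiction.

(4) Let $J=x_1y_1\dots x_ny_n$. Then $\dim(J/B)=n$ and $J\subseteq\cl(Ex_1\dots x_n)$. Therefore $\dim(J)-n=I(J;B)\leq I(Ex_1\dots x_n;B)=I(E;B)$.
\end{proof}

\begin{obse}\label{obs:trivial}
By (3) and (4) with $n=1$, a curve $(x,y/B)$ has positive height if and only if $\dim(xy)=2$. A proper curve with this property exists exactly when there is a circuit with at least three elements. Thus $\kappa(X)=0$ if and only if $\cl$ is trivial.
\end{obse}

\subsection{Pseudolinearity implies linearity}

\begin{thm}\label{thm:gap}
If $X$ is a pregeometry with extension, then $\kappa(X)$ is $0$, $1$ or $\omega$.
\end{thm}

\begin{proof}
Suppose that $2\leq k=\kappa(X)<\omega$. Then every curve, proper or not, has height at most $k$. Fix a curve $(u,v/S)$ of height $k$. It is proper and $\dim(uv)=2$. By Lemma \ref{lem:height}(2) we may assume that $S$ is minimal with $v\in\cl(Su)$. Write
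$$Y=Su=\{y_1,\dots,y_m\},\qquad Z=Yv.$$
Then $Z$ is a circuit of dimension $m$, and $|S|=m-1$.

We first put all elements of $Y$ on curves of height $k$ with a common first coordinate.\\

\noindent\textbf{Claim 1.} There are an element $x$ and independent sets $B_1,\dots,B_m$ such that $x\notin\cl(B_1\dots B_m)$ and each $(x,y_i/B_i)$ is a curve of height $k$.\\

Choose $xS^*\equiv_vuS$ with $xS^*\ind_vY$. Then $(x,v/S^*)$ has height $k$. Since $x\notin\cl(v)$, we have $x\notin\cl(Y)$. Let $R_i=Y\setminus\{y_i\}$. From $R_i\ind v$ we get $R_i\ind xvS^*$. Moreover $v$ and $y_i$ have the same closure over $R_i$. So $(x,y_i/S^*R_i)$ is a curve. If $E$ is a support of it, then $ER_i$ is a support of $(x,v/S^*)$, and by \eqref{eq:chain}
$$k\leq I(ER_i;S^*)=\dim(E/R_i)-\dim(E/R_iS^*)\leq I(E;S^*R_i).$$
Thus $(x,y_i/S^*R_i)$ has height $k$.

Now choose successively $B_i\equiv_{xy_i}S^*R_i$ with $B_i\ind_{xy_i}YB_1\dots B_{i-1}$. We have $\dim(B_i/xy_i)=\dim(B_ix)-2=\dim(B_i)-1$, and so
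$$\dim(xB_1\dots B_m)=\dim(xYB_1\dots B_m)=m+1+\sum_i(\dim(B_i)-1)=1+\sum_i\dim(B_i).$$
This proves the claim.\\

Put $B=B_1\dots B_m$. For every $z\in Z$ the triple $(x,z/B)$ is a curve, so it has height at most $k$. By Lemma \ref{lem:height}(1) there are $C_z\ind Bx$ and $D_z\subseteq\cl(BC_z)$ with
$$|D_z|\leq k,\qquad z\in\cl(C_zD_zx).$$
Replace each $C_zD_z$ in turn by a copy over $BxZ$ which is independent over $BxZ$ from the earlier ones. Since $Z\subseteq\cl(Bx)$, the set $F=\bigcup_zC_z$ then satisfies $F\ind Bx$. Let $B^+=BF\cup\bigcup_zD_z$. Then $B^+\subseteq\cl(BF)$, so $x\notin\cl(B^+)$.

Take copies $x^jZ^j$ of $xZ$ over $B^+$, for $0\leq j\leq k$, with $x^0,\dots,x^k$ independent over $B^+$. A superscript $j$ will denote the corresponding element or subset of $Z^j$. Let $C_0=Fx^0\dots x^k$. Note that $C_0\ind B$.\\

\noindent\textbf{Claim 2.} If $J\subseteq\{0,\dots,k\}$ has $k$ elements, then the $km$ elements $y_i^j$, for $1\leq i\leq m$ and $j\in J$, are independent over $C_0$.\\

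Let $l$ be the index outside $J$. For fixed $i$, apply Lemma \ref{lem:height}(3) to $(x,y_i/B_i)$ with $C=Fx^l$. It shows that the elements $y_i^j$, $j\in J$, are independent over $C_0$. They lie in $\cl(C_0B_i)$. The sets $B_1,\dots,B_m$ are independent over $C_0$, because they are independent and $C_0\ind B$. The claim follows.\\

\noindent\textbf{Claim 3.} For $z\in Z$, each of $z^0,\dots,z^k$ is in the closure of $C_0$ and the others.\\

These $k+1$ elements lie in $\cl(C_0D_z)$, so they have dimension at most $k$ over $C_0$. On the other hand $z^j\in\cl(Y^j)\setminus\cl(\emptyset)$, so by Claim 2 any $k$ of them are independent over $C_0$. This proves the claim.\\

Here we use $k\geq2$. Let $C=C_0\cup\bigcup_{3\leq j\leq k}Z^j$. By Claims 2 and 3:
\begin{enumerate}
\item[(a)] $Z^1\ind CZ^2$ and $Z^2\ind CZ^1$;
\item[(b)] for $z\in Z$, each of $z^0,z^1,z^2$ is in the closure of $C$ and the other two.
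\end{enumerate}
Consider the set
$$E=C\,S^1u^2v^2.$$
We check that $E$ is a support of $(u^0,v^0/S^0)$. By (b), $u^1\in\cl(Eu^0)$. Hence $v^1\in\cl(S^1u^1)\subseteq\cl(Eu^0)$, and by (b) again $v^0\in\cl(Eu^0)$. Next, (b) gives $S^0E\subseteq\cl(CS^1Z^2)$. If $u^0\in\cl(S^0E)$, then $u^1\in\cl(CS^1Z^2)$ by (b), and so $u^1\in\cl(S^1)$ by (a). This is false, so $u^0\notin\cl(S^0E)$.

Finally, by (b) the sets $S^0$ and $S^2$ have the same closure over $CS^1$. Using (a),
$$\dim(S^0/E)=\dim(S^2/CS^1u^2v^2)=\dim(S^2/u^2v^2)=m-2.$$
Thus $I(E;S^0)=(m-1)-(m-2)=1$. But $(u^0,v^0/S^0)$ is a copy of $(u,v/S)$, which has height $k\geq2$. This is a contradiction.
\end{proof}

\subsection{The homogeneous case}

The next proof adapts the classical passage from linearity to local modularity, in the form given in \cite[Theorem 3.8]{BV}. We arrange it so that stationarity is not needed.

\begin{prop}\label{prop:locmod}
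A homogeneous pregeometry is linear if and only if it is locally modular.
\end{prop}

\begin{proof}
Assume $X$ is locally modular and let $(x,y/B)$ be a curve. Choose $e\notin\cl(Bx)$. By Fact \ref{fact:proj} there is $d\in\cl(Be)$ with $y\in\cl(edx)$, and Lemma \ref{lem:height}(1) gives $h(x,y/B)\leq1$.

Assume now that $X$ is linear. Let $e\in B\setminus\cl(\emptyset)$ and $y\in\cl(Bx)$. We need $d\in\cl(B)$ with $y\in\cl(edx)$. If $y\in\cl(B)$ take $d=y$, and if $y\in\cl(ex)$ take $d=e$. Otherwise $(x,y/B)$ is a proper curve and $e,x,y$ are independent. Let $E$ be a support with $I(E;B)\leq1$. Take copies $\vec w_i=(x_i,y_i)$ of $(x,y)$ over $BE$, for $i=0,1,2$, with $\vec w_0=(x,y)$ and $x_0,x_1,x_2$ independent over $BE$. For $i\neq j$ the elements $x_i,y_i,x_j$ are independent, while $\dim(\vec w_i\vec w_j)\leq3$ by Lemma \ref{lem:height}(4). Hence
$$y_j\in\cl(\vec w_ix_j)\qquad(i\neq j).$$
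Since $x_1\notin\cl(Bx)$, the elements $e,x,y,x_1$ are independent, so $e\notin\cl(\vec w_0\vec w_1)$. Also $x_2\notin\cl(\vec w_0\vec w_1)$. By homogeneity there is $d$ with $(e,d)\equiv_{\vec w_0\vec w_1}\vec w_2$. Then $y\in\cl(edx)$, and
$$d\in\cl(\vec w_0e)\cap\cl(\vec w_1e)\subseteq\cl(Bx_0)\cap\cl(Bx_1)=\cl(B).\qedhere$$
\end{proof}

Following \cite{Bu}, a pregeometry is \emph{$k$-pseudoprojective} if whenever $y\in\cl(Bx)$ there is $D\subseteq\cl(B)$ with $|D|\leq k$ and $y\in\cl(Dx)$.

\begin{cor}\label{cor:pseudoproj}
Let $X$ be homogeneous and let $W\subseteq X$ with $\dim(X/W)$ infinite. If the localization of $X$ at $W$ is $k$-pseudoprojective for some $k$, then $X$ is locally modular.
\end{cor}

\begin{proof}
By Observation \ref{obs:move}, every curve has a copy $(x,y/B)$ with $Bx\ind W$. The hypothesis gives $D\subseteq\cl(BW)$ with $|D|\leq k$ and $y\in\cl(WDx)$. A finite $C\subseteq W$ suffices for both inclusions, so $h(x,y/B)\leq k$ by Lemma \ref{lem:height}(1). Now apply Theorem \ref{thm:gap} and Proposition \ref{prop:locmod}.
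\end{proof}

\section{Pseudolinearity in geometric and simple theories}\label{sec:simple}

For geometric theories, Theorem \ref{thm:gap} and Lemma \ref{lem:height}(1) give the following at once. The conclusion is one of the forms of weak local modularity studied in \cite{BV10,BV12}.

\begin{cor}
Work in the monster model of a geometric theory. Suppose there is $k$ such that, whenever $B$ is finite and $y\in\acl(Bx)$, there are $C\ind Bxy$ and $D\subseteq\acl(BC)$ with $|D|\leq k$ and $y\in\acl(CDx)$. Then the same holds with $k=1$.
\end{cor}

For the rest of the section $T$ is simple and $\ind^f$ is forking independence. Let $p$ be a regular Lascar strong type, over $\emptyset$ after naming parameters, and let $X$ be its set of realizations. For any small set $A$, let $\cl(A)$ be the set of elements of $X$ which fork with $A$. Regularity gives:
\begin{equation}\label{eq:reg}
\text{if }x\in X\setminus\cl(A)\text{ and }B\subseteq\cl(A),\text{ then }x\notin\cl(AB).
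\end{equation}
So $\cl$ is a pregeometry on $X$, which can be localized at any $A$ (see \cite[section 2]{dP}). Elements are independent over $A$ in this pregeometry exactly when they are forking independent from each other and from $A$. Let $\equiv$ be equality of types. If $\vec a\ind^f_BC$, then a basis of $\vec a$ over $B$ stays independent over $BC$. Thus (E3) follows from the existence of non-forking extensions, and $X$ is a pregeometry with extension.

We write $\SU_p$ for the rank relative to $p$. It is the $p$-weight on $p$-simple types, and in our applications it is the $\SU$-rank when $\SU(p)=1$. We need only its basic properties.

\begin{fact}[{\cite[Chapter 5]{Wa}; see also \cite[Theorem 2.4]{dP}}]\label{fact:weight}
On finite tuples from $X$, $\SU_p(-/A)$ agrees with $\dim(-/A)$. The rank $\SU_p$ is preserved by non-forking extensions and does not grow under extensions. Finite values are additive: $\SU_p(ab/A)=\SU_p(a/Ab)+\SU_p(b/A)$. If $\SU_p(a)$ is finite, then $\SU_p(a/A)=\SU_p(a/A_0)$ for some finite $A_0\subseteq A$.
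\end{fact}

\begin{defn}[see \cite{BTW,TW,BFM}]
A \emph{plane curve in $p$} is a regular type $q=\Lstp(xy/A)$ with $x,y\in X$ and $\SU_p(q)=1$. The type $p$ is \emph{pseudolinear} if there is $k<\omega$ with $\SU_p(\Cb(q))\leq k$ for all plane curves $q$. It is \emph{linear} if this holds with $k=1$.
\end{defn}

\begin{lem}\label{lem:morley}
Let $q$ be a plane curve in $p$ such that $e=\Cb(q)$ has finite $\SU_p$-rank. Let $J$ be an infinite Morley sequence in $q$, or in a non-forking extension of $q$, and let $J_n$ consist of its first $n$ terms. Then $\SU_p(e)=\max_n(\dim(J_n)-n)$.
\end{lem}

\begin{proof}
The sequence $J$ is Morley over $e$, so $\SU_p(J_n/e)=n$. Computing $\SU_p(J_ne)$ in two ways gives $\SU_p(e)+n=\dim(J_n)+\SU_p(e/J_n)$. As $e$ is definable over $J$, the last term is $0$ for large $n$.
\end{proof}

\begin{thm}\label{thm:simple}
Every pseudolinear regular type in a simple theory is linear.
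\end{thm}

\begin{proof}
Let $k$ be a bound as in the definition.\\

\noindent\textbf{Claim.} $\kappa(X)\leq k$.\\

Let $(x,y/B)$ be a curve of height $h$. By local character there is $A\supseteq B$ with $x\notin\cl(A)$ such that $xy\ind^f_AA'$ whenever $A'\supseteq A$ and $x\notin\cl(A')$. We check that $q=\Lstp(xy/A)$ is regular. Let $x'y'$ realize a forking extension and $x''y''$ a non-forking extension of $q$ to some $A'$. By the choice of $A$ we have $x'\in\cl(A')$, and then $y'\in\cl(A')$ by \eqref{eq:reg}. By \eqref{eq:reg} again, $x''\notin\cl(A'x'y')$. The choice of $A$ now gives $x''y''\ind^f_AA'x'y'$, as required.

So $q$ is a plane curve in $p$. If $J$ is a Morley sequence in $q$, then $\dim(J_h)=2h$ by Lemma \ref{lem:height}(3). Lemma \ref{lem:morley} gives $h\leq k$, proving the claim.\\

By Theorem \ref{thm:gap}, all curves in $X$ have height at most one. Let $q$ be any plane curve in $p$, over a set $A$, and let $(x_i,y_i)_{i\geq1}$ be a Morley sequence $J$ in $q$. We may assume that $x_i\notin\cl(A)$. Since $\dim(J_n)\leq n+k$ for all $n$, there is $r$ with $y_{r+1}\in\cl(J_rx_{r+1})$. Put $B=J_r$ and $(x,y)=(x_{r+1},y_{r+1})$. Then $(x,y/B)$ is a curve and $x\notin\cl(AB)$.

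Choose a support $E$ with $I(E;B)\leq1$ and $E\ind^f_{Bxy}A$. A basis of $E$ over $B$ is independent over $Bxy$, and hence over $ABxy$. With \eqref{eq:reg} this gives $x\notin\cl(ABE)$.

Let $q'=\Lstp(xy/ABE)$. Choose $y'$ so that $xy'$ realizes $q$ and $y'\ind^f_{Ax}BE$. Then $xy'$ realizes a non-forking extension of $q$ to $ABE$, and it forks with $xy$ over $ABE$, as the two pairs share $x$. So $q'$ is not orthogonal to $q$. Since $q$ is regular, $q'$ is a non-forking extension of $q$. If $J'$ is a Morley sequence in $q'$, then $\dim(J'_n)\leq n+1$ for all $n$ by Lemma \ref{lem:height}(4). By Lemma \ref{lem:morley}, $\SU_p(\Cb(q))\leq1$.
\end{proof}

\section{Independence in beautiful pairs}\label{sec:indep}

Fix a quasiminimal class $\mathcal C$ and an associated \emph{beautiful pair} $(M,P)$. This means that $M\in\mathcal C$, that $P=P(M)$ is a closed subset of $M$, and that $\dim(P)$ and $\dim(M/P)$ are infinite. We keep $\tp$, $\equiv$ and $\ind$ for the structure $M$, and write $\tp_P$ for $\mathcal L_{\omega_1\omega}$-types in the pair.

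Put $P(A)=A\cap P$. A set $A$ is \emph{$P$-independent} if $A\ind_{P(A)}P$. Every finite set becomes $P$-independent after adding finitely many elements of $P$. A \emph{submodel} is a closed $P$-independent set $N$ such that $(N,P(N))$ is a beautiful pair. These are the closed subpairs $(N,P)\preceq(M,P)$ of \cite[Propositions 4.19 and 4.21]{BV}. In particular $\tp_P$ may be computed in any submodel containing the tuple.

\begin{fact}[{\cite[Proposition 4.9]{BV}}]\label{fact:types}
Let $\vec a,\vec a'$ be $P$-independent finite tuples in two beautiful pairs associated to $\mathcal C$. If $\tp(\vec a)=\tp(\vec a')$ and the same coordinates lie in $P$, then $\tp_P(\vec a)=\tp_P(\vec a')$. Moreover, for every $\vec b$ in the first pair there is $\vec b'$ in the second with $\tp_P(\vec a\vec b)=\tp_P(\vec a'\vec b')$.
\end{fact}

The last assertion holds for all finite tuples with the same $\tp_P$. Indeed, having a $P$-independent extension with a given quantifier free type is expressible in $\mathcal L_{\omega_1\omega}$.

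For $A\subseteq B$, the type $\tp_P(\vec a/B)$ \emph{splits over $A$} if there are finite $\vec b,\vec b'\in B$ with $\tp_P(\vec b/A)=\tp_P(\vec b'/A)$ and $\tp_P(\vec a\vec b/A)\neq\tp_P(\vec a\vec b'/A)$. Splitting for $\tp$ is defined in the same way. If a type does not split over a finite $A$, then it does not split over any $A'$ with $A\subseteq A'\subseteq B$.

\begin{fact}[{\cite[Proposition 4.2]{BHHKK}}]\label{fact:split}
If $N_0\subseteq M$ is countable and closed, then for every finite $\vec a$ the type $\tp(\vec a/N_0)$ does not split over some finite subset of $N_0$.
\end{fact}

\begin{lem}\label{lem:nonsplit}
Let $N\subseteq N'$ be submodels and $\vec a\ind_NN'$. Then $\tp(\vec a/N')$ does not split over some finite subset of $N$.
\end{lem}

\begin{proof}
Choose a countable closed $N_0\subseteq N$ of infinite dimension with $\vec a\ind_{N_0}N'$. Take a finite $A\subseteq N_0$ such that $\vec a\ind_AN'$ and $\tp(\vec a/N_0)$ does not split over $A$. Let $\vec b\equiv_A\vec b'$ be tuples in $N'$. A basis of $\vec b\vec b'$ over $A$ is independent over $A\vec a$. By Observation \ref{obs:move}, $\vec b\vec b'$ has a copy over $A\vec a$ in which this basis, and hence the whole tuple, lies in $N_0$. Therefore $\vec b\equiv_{A\vec a}\vec b'$.
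\end{proof}

\begin{defn}
Let $N$ be a submodel and $\vec a$ a finite tuple. Put $s(\vec a/N)=\dim(\vec a/NP)$. A \emph{$P$-basis of $\vec a$ over $N$} is a set $D\subseteq P$ of least size with $\dim(\vec a/ND)=s(\vec a/N)$. Its size is denoted by $c(\vec a/N)$.
\end{defn}

A $P$-basis is finite and independent over $N$. It stands in for the canonical base over $P$ used in \cite[Proposition 7.3]{BPV}. We show that it is unique up to closure. The device of moving generic coordinates into a model comes from the Lascar--Pillay proof of weak elimination of imaginaries in strongly minimal sets.

\begin{lem}\label{lem:unique}
Let $D$ be a $P$-basis of $\vec a$ over $N$, and let $D'\subseteq P$ be finite with $\dim(\vec a/ND')=s(\vec a/N)$. Then $D\subseteq\cl(ND')$.
\end{lem}

\begin{proof}
Write $s=s(\vec a/N)$. Choose a finite $A\subseteq N$ with $\dim(\vec a/AD)=\dim(\vec a/AD')=s$, and a finite $G\subseteq P(N)$ with $A\ind_GP$. Put $\vec b=\vec aA$, $B=GDD'$ and $r=\dim(A/P)+s$. Then $\vec b$ has dimension $r$ over each of $GD$, $GD'$, $B$ and $P$.

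Take copies $\vec b_1,\vec b_2,\dots$ of $\vec b$ over $B$ which are independent over $B$. The numbers $\dim(B/\vec b_1\dots\vec b_j)$ cannot decrease forever. So there is $j$ such that $\vec b_{j+1}\ind_JB$, where $J=\vec b_1\dots\vec b_j$. By (E2) we may assume $\vec b_{j+1}=\vec b$. Then $\dim(\vec b/J)=r$.

Let $J_0$ be a basis of $J$ over $B$. It has $jr$ elements and is independent over $B\vec b$. Since $P(N)$ has infinite dimension, Observation \ref{obs:move} allows us to replace $J$ by a copy over $B\vec b$ with $J_0\subseteq P(N)$. Now $\dim(J/GD)\leq jr$, so $J\subseteq\cl(GDJ_0)$, and likewise for $D'$. Thus
$$J\subseteq P\cap\cl(ND)\cap\cl(ND').$$
As $\dim(\vec b/J)=\dim(\vec b/P)$, we have $\dim(\vec a/AJ)=\dim(\vec a/AP)=s$, and so $\dim(\vec a/NJ)=s$. The minimality of $|D|$ gives $\dim(J/N)\geq|D|$. Hence $D\subseteq\cl(NJ)\subseteq\cl(ND')$.
\end{proof}

The following theorem describes independence over models in all beautiful pairs. The modular case is treated in \cite[section 5.2]{BV}, where the general case is left as a problem.

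\begin{thm}\label{thm:indep}
Let $N\subseteq N'$ be submodels. Then
$$(s(\vec a/N'),c(\vec a/N'))\leq(s(\vec a/N),c(\vec a/N))$$
in the lexicographic order. Equality holds if and only if $\tp_P(\vec a/N')$ does not split over some finite subset of $N$.
\end{thm}

\begin{proof}
Let $s=s(\vec a/N)$ and let $D$ be a $P$-basis of $\vec a$ over $N$. Clearly $s(\vec a/N')\leq s$. If these are equal, then $\dim(\vec a/N'D)=s$, so $c(\vec a/N')\leq\dim(D/N')\leq|D|$. This proves the inequality.

Assume that equality holds. Then $\dim(\vec aD/N')=|D|+s=\dim(\vec aD/N)$. By Lemma \ref{lem:nonsplit} there is a finite $A\subseteq N$ over which $\tp(\vec aD/N')$ does not split. We may enlarge it so that $\dim(\vec a/AD)=s$. Let $\vec b,\vec b'\in N'$ with $\tp_P(\vec b/A)=\tp_P(\vec b'/A)$. By Fact \ref{fact:types}, applied in $N'$, we may extend both tuples inside $N'$ and assume that $A\vec b$ and $A\vec b'$ are $P$-independent. We have
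$$\dim(\vec a/A\vec bD)\leq s=\dim(\vec a/N'P)\leq\dim(\vec a/A\vec bP),$$
so $A\vec b\vec aD$ is $P$-independent. The same is true of $A\vec b'\vec aD$. These two tuples have the same type by non-splitting, and the same coordinates in $P$. By Fact \ref{fact:types} they have the same $\tp_P$. Thus $\tp_P(\vec a/N')$ does not split over $A$.

Conversely, assume that $\tp_P(\vec a/N')$ does not split over a finite $A\subseteq N$. Let $D'$ be a $P$-basis of $\vec a$ over $N'$, and take $\vec b\in N'$ with $\dim(\vec a/\vec bD')=s(\vec a/N')$. By Fact \ref{fact:types}, applied to $N'$ and $N$, there is $\vec b'\in N$ with $\tp_P(\vec b'/A)=\tp_P(\vec b/A)$. Then $\tp_P(\vec a\vec b')=\tp_P(\vec a\vec b)$. So there is $D''\subseteq P$ with $|D''|=|D'|$ and $\dim(\vec a/\vec b'D'')=s(\vec a/N')$. It follows that $s\leq s(\vec a/N')$, and then that $c(\vec a/N)\leq|D'|$.
\end{proof}

\section{Ranks and geometry in beautiful pairs}\label{sec:ranks}

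We keep the beautiful pair $(M,P)$. The rank below is that of \cite[Definition 4.26]{BV}, which follows \cite{Ka}, continued through the ordinals. As noted in \cite{BV}, splitting and Lascar splitting agree over models.

\begin{defn}
Let $N$ be a submodel. We put $U_{Lsp}(\tp_P(\vec a/N))\geq\alpha+1$ if there is a submodel $N'\supseteq N$ such that $\tp_P(\vec a/N')$ splits over $N$ and has rank at least $\alpha$. The zero and limit stages are as usual. We let $U_{Lsp}((M,P))$ be the supremum of the ranks of single elements over submodels. A submodel $N$ is \emph{small} if $\dim(P/N)$ and $\dim(M/NP)$ are infinite.
\end{defn}

Small submodels always exist: divide a basis of $P$ and a basis of $M$ over $P$ into two infinite parts each, and take the closure of the first parts. If $\dim(P)$ and $\dim(M/P)$ are uncountable, then every countable submodel is small.

We need two ways of producing splitting extensions. In both we use the following consequence of Fact \ref{fact:types}. All elements of $P\setminus N$ have the same $\tp_P$ over $N$, and so do all elements outside $\cl(NP)$.

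\begin{lem}\label{lem:dropc}
Let $N$ be small and $c(\vec a/N)>0$. There is a small $N'\supseteq N$ such that $\tp_P(\vec a/N')$ splits over $N$, $s(\vec a/N')=s(\vec a/N)$ and $c(\vec a/N')=c(\vec a/N)-1$.
\end{lem}

\begin{proof}
Let $D$ be a $P$-basis of $\vec a$ over $N$. Choose $d\in D$ and $d'\in P\setminus\cl(ND)$, and let $N'=\cl(Ndd')$. This is a small submodel, and $s(\vec a/N')=s(\vec a/N)$. The set $D\setminus\{d\}$ shows that $c(\vec a/N')\leq|D|-1$. If $D'$ is a $P$-basis over $N'$, then $D\subseteq\cl(Ndd'D')$ by Lemma \ref{lem:unique}. Hence $|D'|\geq\dim(D/Ndd')=|D|-1$.

We have $\tp_P(d/N)=\tp_P(d'/N)$. Suppose that $\tp_P(\vec ad/N)=\tp_P(\vec ad'/N)$. Take a finite $A\subseteq N$ with $\dim(\vec a/AD)=s(\vec a/N)$. By Fact \ref{fact:types} there is $D''\subseteq P$ with $\vec aAd'D''\equiv\vec aAdD$. Then $D''$ is a $P$-basis of $\vec a$ over $N$ containing $d'$. Lemma \ref{lem:unique} gives $d'\in\cl(ND)$, a contradiction. So $\tp_P(\vec a/N')$ splits over $N$.
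\end{proof}

\begin{lem}\label{lem:drops}
Let $N$ be small and $s(\vec a/N)>0$. Let $n\leq\kappa(M)$ be finite. There is a small $N'\supseteq N$ such that $\tp_P(\vec a/N')$ splits over $N$, $s(\vec a/N')=s(\vec a/N)-1$ and $c(\vec a/N')\geq n$.
\end{lem}

\begin{proof}
Let $y$ be a coordinate of $\vec a$ outside $\cl(NP)$. Take a proper curve $(x_0,y_0/B_0)$ of height at least $n$, with $B_0$ an independent tuple. Choose $B\subseteq P$ of the same length and independent over $N$. Then $By\equiv B_0y_0$, so there is $x$ with $Bxy\equiv B_0x_0y_0$. Note that $\cl(Px)=\cl(Py)$.

Choose $x'\notin\cl(NP\vec a)$ and let $N'=\cl(Nxx')$. As $x,x'$ are independent over $NP$, this is a small submodel. We have $s(\vec a/N')=\dim(\vec a/NPyx')=s(\vec a/N)-1$. Also $\tp_P(x/N)=\tp_P(x'/N)$, while $y\in\cl(Px)\setminus\cl(Px')$. So $\tp_P(\vec a/N')$ splits over $N$.

Let $D$ be a $P$-basis of $\vec a$ over $N'$. Since $\vec a\ind_{N'D}P$ and $y\in\cl(N'P)$, we get $y\in\cl(N'D)$. So $y\in\cl(Ax'Dx)$ for some finite $A\subseteq N$. As $x\notin\cl(NPx')$, the set $Ax'D$ is a support of $(x,y/B)$. Finally $Ax'\ind B$, and therefore $n\leq I(Ax'D;B)\leq|D|$.
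\end{proof}

For pairs of algebraically closed fields, a rank formula of the following shape is known (see \cite{Pi07}). The values $1$ and $2$ for the rank of the pair are due to \cite[Theorem 6.13]{BV}.

\begin{thm}\label{thm:rank}
Put $\lambda=1$ if $\cl$ is trivial, $\lambda=2$ if it is locally modular and non-trivial, and $\lambda=\omega$ otherwise. Then $U_{Lsp}((M,P))=\lambda$. For every submodel $N$ and finite tuple $\vec a$,
$$U_{Lsp}(\tp_P(\vec a/N))\leq\lambda\cdot s(\vec a/N)+c(\vec a/N),$$
with equality if $N$ is small.
\end{thm}

\begin{proof}
By Observation \ref{obs:trivial}, Theorem \ref{thm:gap} and Proposition \ref{prop:locmod}, we have $\lambda=1+\kappa(M)$. Write $\rho(\vec a/N)$ for the ordinal on the right of the inequality.\\

\noindent\textbf{Claim 1.} If $\lambda$ is finite, then $c(\vec a/N)=\dim(\vec a/N)-s(\vec a/N)$.\\

The inequality $\geq$ always holds. For the other, note that $P(N)$ contains an element outside $\cl(\emptyset)$. By local modularity, $\cl(N\vec a)$ is then $P$-independent. If $D$ is a basis of $P\cap\cl(N\vec a)$ over $N$, we get $\dim(\vec a/ND)=s(\vec a/N)$ and $\dim(\vec a/N)=|D|+s(\vec a/N)$, proving the claim.\\

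\noindent\textbf{Claim 2.} If $\tp_P(\vec a/N')$ splits over $N$, then $\rho(\vec a/N')<\rho(\vec a/N)$.\\

The type splits over every finite subset of $N$. By Theorem \ref{thm:indep}, either $s$ is unchanged and $c$ drops, or $s$ drops. The first case is clear, and so is the second when $\lambda=\omega$. If $\lambda=2$, then $\rho=s+\dim$ by Claim 1, so $\rho$ drops with $s$. If $\lambda=1$, then $\rho=\dim$. By triviality, a drop in $s$ means that some coordinate of $\vec a$ lies in $(N'\cup P)\setminus(N\cup P)$. This coordinate is in $N'\setminus N$, so the dimension drops too. This proves the claim.\\

Claim 2 gives the upper bound. We prove the lower bound for small $N$ by induction on $\rho(\vec a/N)$. Write $s=s(\vec a/N)$. If $c(\vec a/N)>0$, Lemma \ref{lem:dropc} gives a splitting extension with $\rho(\vec a/N')+1=\rho(\vec a/N)$, and we are done by induction. If $c(\vec a/N)=0$ and $s>0$, then Lemma \ref{lem:drops}, Claim 2 and induction give
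$$U_{Lsp}(\tp_P(\vec a/N))\geq\lambda\cdot(s-1)+n+1$$
for every finite $n\leq\kappa(M)$. The supremum of these ordinals is $\lambda\cdot s$. If $c(\vec a/N)=s=0$ there is nothing to prove.

Now let $a$ be a single element. If $a\notin\cl(NP)$, then $s(a/N)=1$, $c(a/N)=0$ and $\rho(a/N)=\lambda$. Otherwise $\rho(a/N)=c(a/N)$ is finite, and it is at most $1$ when $\lambda$ is finite, by Claim 1. Taking $N$ small and $a\notin\cl(NP)$, we conclude that $U_{Lsp}((M,P))=\lambda$.
\end{proof}

We can now collect the characterizations of local modularity. By \cite[Theorem 6.17]{BV}, weak one-basedness and the other conditions given there may be added to the list.

\begin{thm}\label{thm:linearity}
For a beautiful pair $(M,P)$ associated to a quasiminimal class $\mathcal C$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mathcal C$ is locally modular.
\item[(ii)] $(M,\cl)$ is pseudolinear.
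\item[(iii)] $(M,\cl)$ is $k$-pseudoprojective for some $k$.
\item[(iv)] The localization of $(M,\cl)$ at $P(M)$ is $k$-pseudoprojective for some $k$.
\item[(v)] $U_{Lsp}((M,P))\leq 2$.
\item[(vi)] $U_{Lsp}((M,P))$ is finite.
\end{enumerate}
\end{thm}

\begin{proof}
The infinite dimensional members of $\mathcal C$ realize the same types of finite tuples, so (i) may be tested in $M$. The equivalence of (i) and (ii) is Theorem \ref{thm:gap} together with Proposition \ref{prop:locmod}. By Fact \ref{fact:proj}, (i) implies (iii) with $k=2$ and (iv) with $k=1$. Each of (iii) and (iv) implies (i) by Corollary \ref{cor:pseudoproj}, with $W=\emptyset$ and $W=P(M)$ respectively. The equivalence of (i), (v) and (vi) follows from Theorem \ref{thm:rank}.
\end{proof}

We end with a quantitative problem which our argument leaves open.

\begin{ques}
Let $X$ be a pregeometry with extension containing a curve $(u,v/S)$ of height at least $2$. Is there a constant $C$, depending only on $|S|$, such that for every $n\geq1$ there is a curve $(x,y/B)$ of height at least $n$ with $\dim(B)\leq Cn$?
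\end{ques}

\end{document}
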